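\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\home}{\operatorname{home}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\rev}{\mathrm{rev}}

\title{Planar Multicommodity Multicast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In multicommodity multicast we are given an $n$-vertex graph and $k$ source--destination pairs. In each round, vertices pair up along a matching and exchange all the messages they know. The goal is to deliver every source's message to its destination in as few rounds as possible. The best published approximation ratio for planar graphs is $O(\log^3 k\cdot\log n/\log\log n)$.

We give a deterministic $O(1)$-approximation for planar graphs that runs in quasi-polynomial time. It adapts a technique of Hershkowitz and Huang for length-constrained spanning trees: cut separators into short pieces and guess when each piece is reached. A two-stage reduction turns the demand pairs into conditions that can be checked locally in the separator hierarchy. We also show that the problem is APX-hard on stars. Hence, under a standard assumption, a constant ratio is the best one can achieve in quasi-polynomial time.
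\end{abstract}

\tableofcontents

\section{Introduction}

Spreading information by telephone calls is a classic problem on networks \cite{HHL88}. Communication proceeds in rounds. In each round the vertices pair up along a matching, and matched vertices tell each other everything they know. In \textbf{telephone broadcast}, one vertex holds a message that must reach all the others in as few rounds as possible.

Traffic in a network rarely comes from a single source. In \textbf{multicommodity multicast}, introduced by Nikzad and Ravi \cite{NR14}, we are given an undirected $n$-vertex graph $G=(V,E)$ and pairs $(s_1,t_1),\dots,(s_k,t_k)$. Each $s_i$ holds a message that must reach $t_i$, and a call may carry any number of messages. We write $\OPT$ for the least number of rounds that suffices.

Having many sources causes two difficulties. First, a broadcast follows a single tree, whereas here the two ends of every pair must agree on a route. Second, a broadcast to $k$ vertices takes at least $\log_2 k$ rounds, so an algorithm can afford to waste a round at each level of a recursion. In contrast, $k$ pairs might all be served in one round.

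The published bounds reflect this. Broadcast has an $O(\log n/\log\log n)$-approximation in every graph \cite{EK06}. For multicommodity multicast, Nikzad and Ravi obtained the ratio $2^{\widetilde O(\sqrt{\log k})}$. Iglesias, Rajaraman, Ravi and Sundaram \cite{IRRS18} improved this to $O(\log^3k\cdot\log n/\log\log n)$ in planar graphs. We ask whether any growth in the ratio is necessary.
\begin{quote}\centering
\textit{Can multicommodity multicast in planar graphs be approximated within a constant factor?}
\end{quote}

\subsection{Our Contributions}

Our main result answers this question positively in quasi-polynomial time.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm for multicommodity multicast in planar graphs that returns a schedule of length $O(\OPT)$ in time $\exp(O(\log^{16}n))$.
\end{theorem}

To our knowledge, no ratio better than that of \cite{IRRS18} has been published for this problem, even in quasi-polynomial time. We do not achieve polynomial running time, and we leave that question open. We have not optimized the exponent or the ratio, which is below $10^6$. The same ratio holds in graphs of polylogarithmic treewidth (Appendix~\ref{sec:tw}).

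We complement the algorithm by observing that it cannot be improved to an approximation scheme.

\begin{theorem}\label{thm:hard}
There is a constant $\epsilon>0$ such that approximating multicommodity multicast within $1+\epsilon$ is NP-hard, even when $G$ is a star.
\end{theorem}

Thus, unless NP has quasi-polynomial time algorithms, the best ratio achievable for planar graphs in quasi-polynomial time is a constant strictly greater than $1$.

\subsection{Overview and Intuition}

\subsubsection{Algorithm Intuition}

\paragraph{Algorithm High-Level.}
Suppose that we know $h=\OPT$. A layering argument reduces the problem to planar graphs with a spanning tree of depth $O(h)$. We decompose such a graph recursively to depth $D=O(\log n)$ using paths of length $O(h)$, which we call \emph{hubs}. The hubs partition the vertices, and all hubs can spread their messages internally in $O(h)$ rounds. It therefore suffices to move messages between hubs.

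\paragraph{Why Separators Alone Don't Work.}
A message may visit a hub at each of the $D$ levels, and spending $O(h)$ rounds per level already loses a logarithmic factor. There is also no obvious dynamic program. A separator may split all $k$ pairs, and the two sides must agree, pair by pair, on the hub at which the routes meet.

\paragraph{Reducing Pairs to Local Requirements.}
We avoid this agreement by solving two problems in turn. Let $N_i$ be the lowest node of the decomposition that contains both $s_i$ and $t_i$. In the first problem, each of $s_i$ and $t_i$ must be connected to \emph{some} hub at or above $N_i$. An optimal schedule does this, and the condition can be checked separately at the two ends.

Our solution may connect them to different hubs $X_i$ and $X_i'$. These hubs can still communicate in $O(h)$ rounds: follow our schedule from $X_i$ to $s_i$, the optimal schedule from $s_i$ to $t_i$, and our schedule from $t_i$ to $X_i'$. The second problem is to connect every $X_i$ to $X_i'$. Both hubs lie above $N_i$, so one is an ancestor of the other. This condition can be checked along a single root-to-leaf path.

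\paragraph{Breaking Hubs into Pieces.}
Both problems ask us to send messages from hubs to their descendants. Here we use the idea behind the algorithm of Hershkowitz and Huang for length-constrained spanning trees \cite{HH25}. They break separators into $\beta$ pieces of diameter $h/\beta$, guess how long the optimum takes to reach each piece, and connect the pieces directly to earlier separators. Each level then adds only $O(h/\beta)$ to the length. We take $\beta=D$ and guess, for each piece, when it hears from each ancestor hub. The message travels to the piece along a shortest path. Only polylogarithmically many of these paths use any one vertex, so they can be run simultaneously.

\paragraph{Sharing the Calls of a Vertex.}
The remaining obstacle is that a vertex may border many parts of the decomposition and cannot call into all of them at once. By planarity, each part has only polylogarithmically many boundary vertices whose neighborhoods have been split repeatedly. We \emph{mark} these vertices and count their calls in the dynamic program. Every other vertex makes only polylogarithmically many calls of this kind.

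These overheads are negligible once $h$ exceeds a fixed power of $\log n$. Below that threshold, hubs have polylogarithmic size and we can guess their calls exactly.

\subsubsection{Hardness of Approximation Intuition}
In a star, a schedule is a sequence of leaves. Two leaves can exchange messages only if one of them is called twice. The leaves that are called twice must therefore form a vertex cover of the demand graph.

\subsection{Additional Related Work}

\paragraph{Details of Prior Work on Telephone Problems.}
Table~\ref{tab:related} summarizes the bounds for multicommodity multicast. The closest work is \cite{IRRS18}, which also treats minor-free graphs. The idea of gathering messages on a separator path, moving them along it and sending them out again comes from there. That paper assigns pairs to separators by rounding a linear program, and it loses logarithmic factors in the rounding and in the recursion.

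\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|}\hline
Approximation & Running Time & Graph Class & Citation\\\hline
$2^{\widetilde O(\sqrt{\log k})}$ & polynomial & General & \cite{NR14}\\\hline
$O(\log^3k\cdot\log n/\log\log n)$ & polynomial & Planar, minor-free & \cite{IRRS18}\\\hline
$O(1)$ & quasi-polynomial & Planar & \textbf{This work}\\\hline
\end{tabular}
\caption{Approximations for multicommodity multicast.}\label{tab:related}
\end{table}

The single-source problem has a long history \cite{Rav94,KP95,BGNS00,EK06}, and in general graphs it is NP-hard to approximate within $3-\epsilon$ \cite{EK05}. Recent work gives constant ratios for broadcast in cacti and graphs of bounded pathwidth \cite{AKSS25}, and an $O(\log^2k)$ ratio for single-source multicast in planar digraphs \cite{KS26}. Egami et al.\ \cite{Egami25} give an exact dynamic program for broadcast when the treewidth and the number of rounds are both small. Our treatment of short schedules is in the same spirit.

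\paragraph{Planar Separators and Length Constraints.}
Our layering is Baker's \cite{Bak94}. Our hubs come from the fundamental cycles of Lipton and Tarjan \cite{LT79}, applied recursively as in \cite{Tho04,KMS13}. Such separators have recently been used for directed and length-constrained network design \cite{FM23,HH25,CJ26,HHJK26}. From \cite{HH25} we take the pieces and the guessed arrival times. We do not need its mixture of weights and lengths, since our edges have no cost. Running many paths at once by means of random delays and the local lemma is due to Leighton, Maggs and Rao \cite{LMR94}.

\section{Preliminaries}

\paragraph{Schedules.}
A \emph{schedule} of length $T$ is a sequence $\sigma=(M_1,\dots,M_T)$ of matchings, which may be empty. A vertex $u$ \emph{reaches} $v$ in $\sigma$ if there are a walk $u=v_0,\dots,v_m=v$ with $m\ge0$ and rounds $\tau_1<\dots<\tau_m$ such that $v_{j-1}v_j\in M_{\tau_j}$ for all $j$. A schedule \emph{serves} $(s_i,t_i)$ if $s_i$ reaches $t_i$.

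We write $\sigma\sigma'$ for concatenation and $\sigma^{\rev}$ for reversal. If $u$ reaches $v$ in $\sigma$, then $v$ reaches $u$ in $\sigma^\rev$. Components can be handled in parallel, so we assume that the input graph is connected. We also assume that $k\ge1$ and $s_i\ne t_i$. Gathering and then broadcasting along a spanning tree shows that $\OPT\le2n$.

\paragraph{Two Simple Schedules.}
A multiset of edges of maximum degree $\kappa$ can be split greedily into $2\kappa-1$ matchings.

Given disjoint paths with at most $m$ vertices each, we \emph{flood} them by alternating between their odd and even edges for $m$ rounds. Every vertex then reaches every other vertex of its path. Indeed, a message waits at most one round for its first edge and afterwards advances in every round.

\paragraph{Trees.}
Every node of a rooted tree is an ancestor and a descendant of itself, and the root has depth $0$. Two nodes are \emph{comparable} if one is an ancestor of the other.

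Let $B$ be a spanning tree of a plane graph. The duals of the edges outside $B$ form a spanning tree $B^*$ on the faces. Deleting the dual of $e$ from $B^*$ separates the faces on the two sides of the fundamental cycle of $e$.

\paragraph{The Local Lemma.}
We use the symmetric Lov\'asz local lemma \cite{EL75} in the following standard form. Consider finitely many events determined by independent random variables. Suppose that each event has probability at most $p$ and shares a variable with at most $d$ events, itself included. If $\mathrm{e}pd\le1$, then with positive probability none of the events occurs.

\section{Hub Hierarchies}

In this section we decompose the input into short paths. We then describe the dynamic program that we run on the decomposition.

\subsection{Reducing to Shallow Graphs}

\begin{definition}[Shallow Graph]
A graph $G$ is \textbf{$L$-shallow} if it comes with a planar graph $G^+$, obtained by adding a vertex $\rho$ and some edges at $\rho$, and a spanning tree of $G^+$ in which every path from $\rho$ has at most $L$ edges.
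\end{definition}

\begin{lemma}[Slabs]\label{lem:slab}
Given a planar instance and an integer $h\ge1$, one can compute in polynomial time $4h$-shallow induced subgraphs $G_0,G_1,\dots$ and assign each pair to one of them so that:
\begin{enumerate}
\item distinct subgraphs whose indices have the same parity are vertex-disjoint;
\item if $h\ge\OPT$, then each $G_j$ contains its pairs and has a schedule of length $h$ serving them.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a vertex $r$ and a breadth-first search tree from $r$. Let $G_j$ be induced by the vertices $v$ with
\[(2j-1)h\le d(r,v)<(2j+3)h.\]
This gives the first property. Assign pair $i$ to the index $j$ with $2jh\le d(r,s_i)<(2j+2)h$. If $h\ge\OPT$, the walk serving this pair in an optimal schedule has at most $h$ edges, so it stays in $G_j$. This gives the second property.

For $j\ge1$, contract the connected set $\{v:d(r,v)<(2j-1)h\}$ into $\rho$ and delete all other vertices outside $G_j$. For $j=0$, attach a new vertex $\rho$ to $r$. In both cases the graph is planar, and the search tree yields a spanning tree of depth at most $4h$.
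\end{proof}

\subsection{Hierarchies and Marked Vertices}

\begin{definition}[Hub Hierarchy]
A \textbf{hub hierarchy} of $G$ is a rooted tree with polynomially many nodes, each with at most two children. Each node $H$ has an \textbf{interior} $I_H\subseteq V(G)$ and a \textbf{hub} $Q_H$, which is a possibly empty path in $G[I_H]$. We require the following.
\begin{enumerate}
\item \textbf{Complete:} the root has interior $V(G)$, and the interiors of the children of $H$ partition $I_H\setminus V(Q_H)$. In particular, this set is empty if $H$ is a leaf.
\item \textbf{Separated:} no edge joins the interiors of two siblings.
\end{enumerate}
\end{definition}

Every vertex $v$ lies on exactly one hub, whose node we denote by $\home(v)$. We have $v\in I_H$ exactly when $H$ is an ancestor of $\home(v)$.

\begin{lemma}[Walks]\label{lem:walk}
For every walk $W$ there is a node $Y$ such that $W$ meets $Q_Y$ and lies in $I_Y$. Consequently, adjacent vertices have comparable homes. Moreover, if $u\notin I_H$ has a neighbor in $I_H$, then $\home(u)$ is a proper ancestor of $H$.
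\end{lemma}

\begin{proof}
Let $Y$ be the lowest node whose interior contains $W$. If $W$ avoided $Q_Y$, then by separation it would lie in the interior of a single child, a contradiction. Applying this to one edge gives the second claim. For the third, $\home(u)$ is comparable with a descendant of $H$ but is not itself a descendant of $H$.
\end{proof}

The next definition identifies the vertices whose calls we must count.

\begin{definition}[Marked Vertices]
A vertex \textbf{forks} at $H$ if $H$ has two children and the vertex has a neighbor in the interior of each. A vertex is \textbf{marked} at $H$ if it forks at two or more ancestors of $H$.

For an integer $D\ge\max\{2,\log_2n\}$, a \textbf{$(D,L)$-hierarchy} is a hub hierarchy in which every node has depth less than $D$, a hub with at most $L$ vertices, and at most $2D^2$ marked vertices.
\end{definition}

A vertex marked at $H$ is also marked at every descendant of $H$.

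\begin{lemma}[Two Sides]\label{lem:sides}
Let $u$ be a vertex in a $(D,L)$-hierarchy. There are at most two topmost nodes at which $u$ is marked. There are at most $2D$ nodes $H$ such that $u$ has a neighbor in $I_H$ and is not marked at $H$.
\end{lemma}

\begin{proof}
The nodes whose interiors contain a neighbor of $u$ are closed under taking ancestors, so they form a subtree. Its branching nodes are exactly the nodes at which $u$ forks.

A topmost node at which $u$ is marked is a branching node with exactly one branching proper ancestor. There is at most one such node on each side of the topmost branching node. The nodes of the subtree at which $u$ is unmarked form a tree that branches at most once, and so there are at most two of them at each depth.
\end{proof}

\begin{lemma}[Hierarchy Existence and Algorithm]\label{lem:hier}
Given an $L$-shallow graph $G$ with between $2$ and $n$ vertices, one can compute a $(D,L)$-hierarchy of $G$ with $D=O(\log n)$ in polynomial time.
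\end{lemma}

\begin{proof}
Add edges to $G^+$ to obtain a plane triangulation. Let $B$ be the given spanning tree, and write $B[v]$ for its path from $\rho$ to $v$. The dual tree $B^*$ has maximum degree at most $3$. Hence each of its subtrees $R$ with at least two faces has an edge whose deletion leaves two parts $R_1,R_2$ with at most $3|R|/4$ faces each. Split $B^*$ recursively in this way, and call the resulting subtrees \emph{regions}. The recursion has depth $O(\log n)$.

\textbf{Interiors.} We associate a vertex set $S_R$ with each region. Let $S_{B^*}=\{\rho\}$. If $R$ is split at the dual of the edge $ab$, let
\[S_{R_1}=S_{R_2}=S_R\cup V(B[a])\cup V(B[b]).\]
Each $S_R$ is closed under taking parents in $B$. Let $J_R$ be the set of vertices outside $S_R$ that lie on a face of $R$. We claim that
\begin{equation}\label{eq:faces}
\text{every face at a vertex of $J_R$ belongs to $R$.}
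\end{equation}
Indeed, $S_R$ contains the fundamental cycles of all the splits that led to $R$. So all faces at a vertex of $J_R$ lie on the same side of each of these splits.

By \eqref{eq:faces}, the sets $J_{R_1}$ and $J_{R_2}$ partition $J_R\setminus S_{R_1}$. No edge joins them, since a face containing such an edge would belong to both parts. If $R$ is a single face then $J_R=\emptyset$, since every vertex lies on at least two faces.

\textbf{Hubs.} Suppose that $R$ is split at the dual of $ab$. Both $a$ and $b$ lie on a face of $R$. By \eqref{eq:faces}, the parent in $B$ of a vertex of $J_R$ also lies on a face of $R$. Therefore $B[a]\setminus S_R$ and $B[b]\setminus(S_R\cup V(B[a]))$ are paths of $G[J_R]$, each with at most $L$ vertices.

Create a node $H_R$ with interior $J_R$ and the first path as its hub. Give it one child $H'_R$, whose interior is the rest of $J_R$ and whose hub is the second path. The children of $H'_R$ are $H_{R_1}$ and $H_{R_2}$. If $R$ is a single face, $H_R$ is a leaf with empty interior. This is a hub hierarchy of depth less than some $D=O(\log n)$.

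\textbf{Marked vertices.} Suppose that $v$ forks both at $H'_R$ and at a proper ancestor $H'_{R'}$. Let $R''$ be the part of $R'$ that does not contain $R$. By \eqref{eq:faces}, the vertex $v$ lies on a face of each of $R_1$, $R_2$ and $R''$. These are disjoint connected subtrees of $B^*$.

Consider the graph on the vertices and faces of the triangulation whose edges are the dual edges and the vertex--face incidences. It is planar, because inside each face we can join a central point to the three corners and to the three edge midpoints. Three vertices $v$ as above would give it a $K_{3,3}$ minor. So there are at most two such vertices for each $R'$.

Thus at most $2D$ vertices fork both at a given node and at one of its proper ancestors. Summing over the ancestors of a node, at most $2D^2$ vertices are marked there.
\end{proof}

\subsection{Finding Labelings with Dynamic Programming}

\begin{lemma}[Labeling]\label{lem:label}
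Suppose that every node of a $(D,L)$-hierarchy must receive a label of at most $b$ bits. Suppose that each node has a test, running in time polynomial in $n$ and $b$, that reads only the labels of the node's ancestors and children. In time $2^{O(bD)}n^{O(1)}$ one can find a labeling that passes all tests or determine that none exists.
\end{lemma}

\begin{proof}
Call a labeling of the ancestors of $H$ \emph{extendable} if the proper descendants of $H$ can be labeled so that the tests at all descendants of $H$ pass. This holds exactly when the children of $H$ have labels that pass the test at $H$ and give an extendable labeling for each child. We compute this predicate from the leaves upward. Each node has at most $2^{O(bD)}$ table entries, and each entry takes $2^{O(b)}$ trials.
\end{proof}

\section{Sending Messages Down a Hierarchy}

In this section we solve the problem to which we will reduce multicommodity multicast. Fix a $(D,L)$-hierarchy. We say that a node $X$ \emph{reaches} a node $H$ in a schedule if some vertex of $Q_X$ reaches some vertex of $Q_H$. It does so \emph{internally} if the walk can be chosen inside $I_X$.

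\begin{definition}[Assignments and Requirements]
An \textbf{assignment} $A$ gives each node $H$ a set $A(H)$ of ancestors of $H$. A schedule \textbf{realizes} $A$ if $X$ reaches $H$ whenever $X\in A(H)$. It \textbf{realizes $A$ internally} if $X$ always does so internally.

A \textbf{requirement} consists of one polynomial-time test per node, which reads only the values of $A$ on that node's ancestors. An assignment \textbf{meets} the requirement if it passes all these tests.
\end{definition}

\begin{lemma}[Spreading]\label{lem:spread}
There is an algorithm that takes a $(D,L)$-hierarchy, a requirement and an integer $T$ with $L\le T\le n^{O(1)}$, and runs in time $\exp(O(D^{16}))$. It either fails, or returns an assignment that meets the requirement and a schedule of length at most $100T$ that realizes it.

It does not fail if some assignment meeting the requirement is realized internally by a schedule of length $T$.
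\end{lemma}

The rest of this section proves the lemma. Whenever the hypothesis of its last sentence holds, we fix such an assignment $A^*$ and schedule $\sigma^*=(M_1,\dots,M_T)$. For $v\in I_X$, let $a^*_X(v)$ be the earliest round by which $v$ is reached from $Q_X$ in $\sigma^*$ along a walk inside $I_X$. This value is $0$ on $Q_X$, and it is $\infty$ if there is no such walk.

\subsection{Short Schedules}

Suppose that $T<64D^7$. The label of a node $H$ consists of:
\begin{itemize}
\item the set $A(H)$;
\item for each $v\in Q_H$ and $\tau\in[T]$, a partner $\pi_\tau(v)$, which is a neighbor of $v$ or $\bot$;
\item for each $v\in Q_H$ and ancestor $X$ of $H$, a value $a_X(v)\in\{0,\dots,T,\infty\}$.
\end{itemize}
At $H$ we run the requirement's test and check the following.
\begin{enumerate}
\item If $X\in A(H)$, then $a_X(v)<\infty$ for some $v\in Q_H$.
\item For $v\in Q_H$: if $a_X(v)=0$ then $X=H$, and if $a_X(v)=\tau\in[T]$ then $\pi_\tau(v)\in I_X$.
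\item For each ordered pair $(u,v)$ of adjacent vertices whose deeper home is $H$, and each $\tau\in[T]$: if $\pi_\tau(v)=u$, then $\pi_\tau(u)=v$, and $a_X(u)<\tau$ for every $X$ with $a_X(v)=\tau$.
\end{enumerate}
By Lemma~\ref{lem:walk}, every edge is examined at some node, and each test reads only labels of ancestors.

If $\sigma^*$ exists, then its partners, together with $A^*$ and the values $a^*_X$, pass all tests. Conversely, in any labeling that passes, the partners define $T$ matchings. Induction on $a_X(v)$ shows that $v$ is reached from $Q_X$ by round $a_X(v)$ whenever this value is finite. So these matchings realize $A$.

Labels have $O(T^2D)=O(D^{15})$ bits. Lemma~\ref{lem:label} therefore proves Lemma~\ref{lem:spread} in this case.

\subsection{Long Schedules: Guessing Arrival Times at Pieces}

Now suppose that $T\ge64D^7$, and let
\[\lambda=\lceil T/D\rceil\ge64D^6.\]
Cut each hub into at most $D$ disjoint subpaths with at most $\lambda$ vertices each. We call these subpaths \emph{pieces} and write $p(v)$ for the piece containing $v$. The \emph{epoch} of a round $\tau\in[T]$ is $\lceil\tau/\lambda\rceil\in[D]$.

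\begin{definition}[Plan]\label{def:plan}
A \textbf{plan} gives each node $H$ a label consisting of:
\begin{itemize}
\item a set $A(H)$ of ancestors of $H$;
\item for each ancestor $X$ of $H$ and piece $p$ of $Q_H$, a guess $g_X(p)\in\{0,\dots,T,\infty\}$, with $g_H(p)=0$;
\item for each proper ancestor $X$ of $H$ and piece $p$ of $Q_H$ with $g_X(p)<\infty$, a \textbf{link} specified by a triple $(u,x,\tau)$ with $ux\in E$ and $\tau\in[T]$;
\item for each vertex $u$ marked at $H$ and each epoch $e$, a budget $b_H(u,e)\in\{0,\dots,\lambda\}$.
\end{itemize}
The triple $(u,x,\tau)$ is the link's \textbf{call}, and $u$ is its \textbf{caller}. Several links may have the same call. A call is \textbf{charged at $H$} if $H$ is the topmost node that both has a link with this call and has the caller marked.

The labels must satisfy the following conditions at every node $H$.
\begin{enumerate}
\item \textbf{Requirement:} the requirement's test passes, and each $X\in A(H)$ has $g_X(p)<\infty$ for some piece $p$ of $Q_H$.
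\item \textbf{Timely:} the call $(u,x,\tau)$ of the link for $(X,p)$ satisfies $u\in I_X\setminus I_H$ and $x\in I_H$, and
\[g_X(p(u))<\tau,\qquad \tau+d_{G[I_H]}(x,p)\le g_X(p).\]
\item \textbf{Within budget:} for each $u$ marked at $H$ and each epoch $e$, let $c_H(u,e)$ count the distinct calls with caller $u$ and a round in epoch $e$ that are charged at $H$. Then
\[b_H(u,e)\ge c_H(u,e)+\sum_{H'\text{ child of }H}b_{H'}(u,e).\]
\end{enumerate}
\end{definition}

In the second condition, $\home(u)$ is a descendant of $X$ and, by Lemma~\ref{lem:walk}, a proper ancestor of $H$. So $g_X(p(u))$ appears in the label of an ancestor of $H$. All nodes that have a link with call $(u,x,\tau)$ are ancestors of $\home(x)$. So a call is charged at no more than one node, and whether it is charged at $H$ depends only on the labels of the ancestors of $H$.

Each node has at most $D^2$ guesses, $D^2$ links and $2D^3$ budgets. Its label therefore has $O(D^4)$ bits. By Lemma~\ref{lem:label}, we can find a plan in time $\exp(O(D^5))$ if one exists.

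\begin{lemma}[Correct Guesses Give a Plan]\label{lem:exists}
If $\sigma^*$ exists, then a plan exists.
\end{lemma}

\begin{proof}
Take $A=A^*$ and $g_X(p)=\min_{v\in p}a_X^*(v)$. The first condition holds because $\sigma^*$ realizes $A^*$ internally.

Let $p$ be a piece of $Q_H$, and let $X$ be a proper ancestor of $H$ with $g_X(p)<\infty$. Take a walk inside $I_X$ that starts on $Q_X$ and arrives at $p$ in round $g_X(p)$ of $\sigma^*$. It starts outside $I_H$ and ends inside $I_H$. Let $u$ be its last vertex outside $I_H$, let $x$ be the next vertex, and let $\tau$ be the round in which it moves from $u$ to $x$. We use $(u,x,\tau)$ as the call for $(X,p)$.

We have $g_X(p(u))\le a_X^*(u)<\tau$. The remainder of the walk lies in $I_H$ and has at most $g_X(p)-\tau$ edges. Hence the link is timely.

Finally, let $b_H(u,e)$ be the sum of $c_{H'}(u,e)$ over all descendants $H'$ of $H$. The third condition then holds with equality. Every call $(u,x,\tau)$ has $ux\in M_\tau$, so there is at most one call for each caller and round. Since each call is charged at most once, $b_H(u,e)\le\lambda$.
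\end{proof}

\subsection{From a Plan to a Schedule}

\begin{lemma}[Executing a Plan]\label{lem:execute}
Given a plan, one can compute in time $\exp(O(D^5))$ a schedule of length at most $96T$ that realizes its assignment.
\end{lemma}

\begin{proof}
Consider a link at a node $H$ for $(X,p)$, with call $(u,x,\tau)$. Fix a shortest path from $x$ to $p$ in $G[I_H]$, and call it the link's \emph{path}. A vertex lies in at most $D$ interiors, so it lies on at most $D^3$ of these paths.

The schedule has $3D$ \emph{phases}. Phase $\phi$ consists of three parts, in this order:
\begin{enumerate}
\item make the calls assigned to phase $\phi$;
\item perform \emph{steps} $(\phi-1)\lambda+1,\dots,\phi\lambda$, in which messages advance along paths;
\item flood all pieces.
\end{enumerate}
Assign the call $(u,x,\tau)$ to phase
\[\phi=\lceil\tau/\lambda\rceil+2\depth(\home(u))+1.\]
This phase depends only on the call, so a call shared by several links is made only once. Each link also receives a \emph{delay} $\delta\in\{0,\dots,\lambda-1\}$, chosen below. If its call is in phase $\phi$, then the $m$-th edge of its path is used in step $(\phi-1)\lambda+\delta+m$.

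\textbf{The messages arrive.} Let $X$ be an ancestor of $H$, and let $p$ be a piece of $Q_H$ with $g_X(p)<\infty$. We claim that every vertex of $p$ is reached from $Q_X$ by the end of phase
\[\lceil g_X(p)/\lambda\rceil+2\depth(H).\]
We use induction on $\depth(H)$. The claim is trivial for $H=X$. Otherwise let $(u,x,\tau)$ be the call for $(X,p)$, let $\phi$ be its phase, and let $i=\depth(\home(u))<\depth(H)$.

Since $g_X(p(u))<\tau$, induction shows that $u$ is reached by the end of phase $\phi-1$. So $x$ is reached in the first part of phase $\phi$, before the link's path is used. That path has at most $g_X(p)-\tau$ edges. Its last edge, if there is one, is used by step
\[(\lceil\tau/\lambda\rceil+2i)\lambda+\lambda+g_X(p)-\tau\le g_X(p)+(2i+2)\lambda.\]
Thus some vertex of $p$ is reached before the third part of phase $\lceil g_X(p)/\lambda\rceil+2i+2$. This also holds when the path has no edges, because $\tau\le g_X(p)$. The flood in that phase reaches all of $p$. As $2i+2\le2\depth(H)$, the claim follows.

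These bounds also show that all calls and steps fall within the $3D$ phases. By the first condition of Definition~\ref{def:plan}, the schedule realizes $A$. It remains to implement each phase with few matchings.

\textbf{The calls take $6\lambda$ rounds.} Fix a vertex $u$ and a phase. All calls in this phase with caller $u$ have rounds in the same epoch $e$.

A call with caller $u$ that is charged anywhere is charged at a descendant of one of the topmost nodes at which $u$ is marked. By Lemma~\ref{lem:sides} there are at most two such topmost nodes. Summing the budget inequalities over their subtrees shows that at most $2\lambda$ calls with caller $u$ and epoch $e$ are charged.

Every other call with caller $u$ belongs to a link at a node where $u$ is unmarked and has a neighbor in the interior. Lemma~\ref{lem:sides} bounds the number of these calls by $2D\cdot D^2$. Finally, $u$ receives at most $D^3$ calls, since the receiver of a call lies on the link's path.

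So the calls of one phase have maximum degree at most $2\lambda+3D^3\le3\lambda$. They can be split into $6\lambda$ matchings.

\textbf{The steps take $9\lambda$ rounds.} Choose the delays independently and uniformly at random. For a vertex $v$ and step $\theta\le3D\lambda$, consider the event that six or more links use an edge at $v$ in step $\theta$.

At most $D^3$ paths contain $v$. Each has at most two edges at $v$, so it uses one of them in step $\theta$ with probability at most $2/\lambda$. Since $\sqrt\lambda\ge8D^3$, the event has probability at most
\[(2D^3/\lambda)^6\le4^{-6}\lambda^{-3}.\]
It depends on at most $D^3$ delays. A path has at most $T\le D\lambda$ vertices, so each delay affects at most $D\lambda\cdot3D\lambda$ events. Hence each event shares a variable with at most $3D^5\lambda^2\le\lambda^3$ events. By the local lemma, some choice of delays avoids all of them.

We find such a choice using Lemma~\ref{lem:label}. The label of $H$ lists the delays of its links, and the test at $H$ checks the events of the vertices on $Q_H$. This test reads only labels of ancestors, because only links at ancestors of $H$ have paths that meet $Q_H$. With these delays, the edges used in any one step have maximum degree at most $5$. They can be split into $9$ matchings.

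\textbf{Total length.} Flooding the pieces takes $\lambda$ rounds, so a phase takes at most $16\lambda$ rounds. The schedule has length at most $48D\lambda\le48(T+D)\le96T$.
\end{proof}

Lemmas~\ref{lem:exists} and~\ref{lem:execute} prove Lemma~\ref{lem:spread} when $T\ge64D^7$.

\section{An $O(1)$ Approximation Algorithm}\label{sec:alg}

We now prove Theorem~\ref{thm:main} by applying Lemma~\ref{lem:spread} twice in each slab.

\subsection{From Pairs to Two Requirements}

Fix a graph, a set of pairs, and a $(D,4h)$-hierarchy of the graph. Let $\Phi$ be the schedule of length $4h$ that floods all hubs. The following observation turns an arbitrary walk into two walks that descend from one hub.

\begin{lemma}[Meeting Node]\label{lem:meet}
If a node $Z$ reaches a node $Z'$ in $\sigma$, then some common ancestor of $Z$ and $Z'$ reaches both of them internally in $\sigma\sigma^\rev$.
\end{lemma}

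\begin{proof}
Let $W$ be a walk by which $Z$ reaches $Z'$. By Lemma~\ref{lem:walk}, there is a node $Y$ such that $W$ lies in $I_Y$ and contains a vertex $y\in Q_Y$. This node is an ancestor of both $Z$ and $Z'$. The part of $W$ after $y$ shows that $Y$ reaches $Z'$ internally in $\sigma$. The part before $y$, reversed, shows that $Y$ reaches $Z$ internally in $\sigma^\rev$.
\end{proof}

Let $Z_i=\home(s_i)$ and $Z_i'=\home(t_i)$, and let $N_i$ be their lowest common ancestor.

\begin{definition}[First Requirement]
For every pair $i$, each of $A(Z_i)$ and $A(Z_i')$ must contain an ancestor of $N_i$.
\end{definition}

This is a requirement, since it can be tested separately at $Z_i$ and at $Z_i'$. Suppose that Lemma~\ref{lem:spread}, run on it with $T=4h$, returns an assignment $A_1$ and a schedule $\sigma_1$. For each $i$, choose ancestors $X_i\in A_1(Z_i)$ and $X_i'\in A_1(Z_i')$ of $N_i$.

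\begin{definition}[Second Requirement]
For every pair $i$, the sets $A(X_i)$ and $A(X_i')$ must intersect.
\end{definition}

The nodes $X_i$ and $X_i'$ are comparable, because both are ancestors of $N_i$. So this too is a requirement: we test it at the deeper of the two nodes.

\begin{lemma}[Both Stages Succeed]\label{lem:stages}
Suppose that some schedule $\sigma$ of length $h$ serves all pairs. Then the algorithm of Lemma~\ref{lem:spread} succeeds on the first requirement with $T=4h$. Whatever it returns, it also succeeds on the resulting second requirement with $T=1618h$.
\end{lemma}

\begin{proof}
For any schedule, its \emph{full assignment} gives each node all ancestors that reach it internally. The schedule realizes this assignment internally.

In $\sigma$, the node $Z_i$ reaches $Z_i'$. Every common ancestor of these nodes is an ancestor of $N_i$. By Lemma~\ref{lem:meet}, the full assignment of $\sigma\sigma^\rev$ meets the first requirement. This schedule has length $2h$ and can be padded to length $4h$. So the first run succeeds, and $\sigma_1$ has length at most $400h$.

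Now consider the schedule
\[\sigma'=\sigma_1\,\Phi\,\sigma\,\Phi\,\sigma_1^\rev,\]
which has length at most $809h$. We show that $X_i$ reaches $X_i'$ in $\sigma'$ for every $i$. During $\sigma_1$, a vertex of $Q_{X_i}$ reaches a vertex of $Q_{Z_i}$. The first flood continues this walk to $s_i$, and $\sigma$ continues it to $t_i\in Q_{Z_i'}$. The second flood continues it to a vertex of $Q_{Z_i'}$ that is reached from $Q_{X_i'}$ in $\sigma_1$. Finally, $\sigma_1^\rev$ continues it to $Q_{X_i'}$.

By Lemma~\ref{lem:meet}, the full assignment of $\sigma'(\sigma')^\rev$ meets the second requirement. This schedule has length at most $1618h$, so the second run succeeds.
\end{proof}

\subsection{Algorithm Description and Analysis}

\paragraph{Main Algorithm.} For $h=1,2,\dots$, do the following. If any step fails, move on to the next value of $h$.
\begin{enumerate}
\item Compute the slabs $G_j$ and their pairs using Lemma~\ref{lem:slab}. Fail if some slab does not contain both ends of one of its pairs.
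\item In each slab with at least one pair:
\begin{enumerate}
\item compute a $(D,4h)$-hierarchy using Lemma~\ref{lem:hier};
\item apply Lemma~\ref{lem:spread} to the first requirement with $T=4h$, obtaining $A_1$ and $\sigma_1$;
\item apply Lemma~\ref{lem:spread} to the second requirement with $T=1618h$, obtaining $A_2$ and $\sigma_2$;
\item form the schedule $\Phi\,\sigma_1^\rev\,\Phi\,\sigma_2^\rev\,\Phi\,\sigma_2\,\Phi\,\sigma_1\,\Phi$.
\end{enumerate}
\item Return the schedule that runs all even slabs in parallel and then all odd slabs in parallel.
\end{enumerate}

\begin{lemma}[Runtime]\label{lem:time}
The algorithm stops with $h\le\OPT$ and runs in time $\exp(O(\log^{16}n))$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:slab} and~\ref{lem:stages}, no step fails when $h=\OPT$. Since $\OPT\le2n$, the algorithm applies Lemma~\ref{lem:spread} $O(n^2)$ times, each time with $D=O(\log n)$ and $T=O(n)$. All other steps take polynomial time.
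\end{proof}

\begin{lemma}[Feasibility and Length]\label{lem:final}
The returned schedule serves every pair and has length at most $10^6\cdot\OPT$.
\end{lemma}

\begin{proof}
Slabs of the same parity are disjoint, so running them in parallel gives a sequence of matchings. Fix a pair $i$ and a node $Y_i\in A_2(X_i)\cap A_2(X_i')$. The schedule of its slab moves the message of $s_i$ from hub to hub as follows:
\[Z_i\xrightarrow{\ \sigma_1^\rev\ }X_i\xrightarrow{\ \sigma_2^\rev\ }Y_i\xrightarrow{\ \sigma_2\ }X_i'\xrightarrow{\ \sigma_1\ }Z_i'.\]
The flood before each arrow brings the message to the vertex at which the next walk starts. The last flood brings it to $t_i$.

The schedules $\sigma_1$ and $\sigma_2$ have lengths at most $400h$ and $161800h$. The total length is therefore at most
\[2\,(5\cdot4h+2\cdot400h+2\cdot161800h)<10^6h,\]
and $h\le\OPT$ by Lemma~\ref{lem:time}.
\end{proof}

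Theorem~\ref{thm:main} follows from Lemmas~\ref{lem:time} and~\ref{lem:final}.

\section{Hardness of Approximation from Vertex Cover}

We reduce from the following result. The reduction is the one familiar from shortest common supersequences of two-letter words \cite{Tim89}.

\begin{theorem}[\cite{AK00}]\label{thm:vc}
There is a constant $\epsilon_0>0$ such that approximating minimum vertex cover in cubic graphs within $1+\epsilon_0$ is NP-hard.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
\textbf{The reduction.} Let $F$ be a cubic graph with $m$ vertices whose minimum vertex cover has size $c$. Note that $c\ge m/2$. Let $G$ be a star whose leaves are the vertices of $F$. For every edge $uv$ of $F$, create the pairs $(u,v)$ and $(v,u)$. In each round, the center calls at most one leaf.

\textbf{Correctness of the reduction.} Given a vertex cover $C$, call the leaves in $C$, then the other leaves, and then the leaves in $C$ again. This serves all pairs in $m+|C|$ rounds.

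Conversely, a feasible schedule calls every leaf at least once. If both ends of an edge of $F$ were called exactly once, the message of the later one could not reach the earlier one. So the leaves called at least twice form a vertex cover. A feasible schedule of length $T$ thus yields a vertex cover of size at most $T-m$, and $\OPT=m+c$.

\textbf{Lower bound.} A schedule of length at most $(1+\epsilon)\OPT$ yields a vertex cover of size at most $c+\epsilon(m+c)\le(1+3\epsilon)c$. Taking $\epsilon=\epsilon_0/3$ and applying Theorem~\ref{thm:vc} completes the proof.
\end{proof}

\appendix
\section{A Variant for Graphs of Small Treewidth}\label{sec:tw}

We used planarity only to construct the slabs and their hierarchies.

\begin{theorem}
Given $w\ge1$ and a graph of treewidth at most $w$, multicommodity multicast can be approximated within an absolute constant factor in time $\exp(O((w\log n)^{16}))$.
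\end{theorem}

\begin{proof}
In a graph with $m$ vertices and treewidth at most $w$, one can delete at most $w+1$ vertices and split the rest into two mutually nonadjacent sets of size at most $2m/3$ each \cite{RS86}. We find such a split by brute force in time $n^{O(w)}$. Make the deleted vertices the single-vertex hubs of a chain of nodes, and recurse on the two sets. This gives a hub hierarchy of depth less than some $D=O(w\log n)$.

By Lemma~\ref{lem:walk}, a vertex that forks at $H$ lies on the hub of an ancestor of $H$. So at most $D$ vertices are marked at any node, and we have a $(D,1)$-hierarchy. We now run the algorithm of Section~\ref{sec:alg} with this hierarchy, treating the whole graph as one slab.
\end{proof}

\end{document}
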